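\documentclass[pra,aps,eqsecnum,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{{\cal W}}
\newcommand{\Sp}{{\cal S}}
\newcommand{\Nor}{{\cal N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Uniqueness and countability of rank-one Kraus decompositions of multimode Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement-breaking channels have Kraus operators of rank one. For continuous-variable systems these may require a continuous index, and for single-mode Gaussian channels at the entanglement-breaking threshold they are known to be unique, with one exception. We give necessary and sufficient conditions for uniqueness and for countability that apply to every entanglement-breaking Gaussian channel, with any number of input and output modes. Both are read off from the solution set of Holevo's matrix inequalities, which also fixes the number of continuous indices. The conditions follow from a description of all product decompositions, Gaussian or not, of a separable Gaussian state. When no countable decomposition exists, any added noise $\epsilon$ produces one, and we show that its least entropy diverges logarithmically as $\epsilon\to0$. The coefficient is found exactly for the canonical single-mode channels and for a multimode family.
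\end{abstract}

\maketitle

\section{Introduction}
A quantum channel is entanglement breaking when it can be carried out by measuring the input and preparing a state that depends on the outcome. In finite dimensions these are the channels with a finite set of Kraus operators of rank one \cite{hsr}.

Infinite dimensions are different. Holevo, Shirokov, and Werner constructed an entanglement-breaking channel with no countable set of rank-one Kraus operators \cite{hsw}, and Holevo showed that a continuous family always exists if unbounded operators are admitted \cite{holevo08}. Sufficient conditions for a countable set were studied in \cite{muoi}. Uniqueness of product decompositions has been investigated for finite-dimensional states \cite{alfsen}.

Bosonic Gaussian channels are the main physical setting for these questions. The entanglement-breaking ones are characterized by a pair of matrix inequalities \cite{holevo08}, and Kraus operators for the single-mode channels were computed in \cite{iss}. The result closest to ours is that of Sabapathy, Ivan, Garc\'{i}a-Patr\'{o}n, and Simon \cite{sigs}. Using finitely squeezed probe states, they showed that a single-mode Gaussian channel at its entanglement-breaking threshold has a unique, continuous rank-one decomposition, except in the case of full loss. Their argument uses a normal mode in the vacuum and the behavior of coherent states at a beam splitter \cite{aharonov}. It does not decide what happens above the threshold, and for several modes the required vacuum mode can be absent. More recently, Yang \emph{et al.} \cite{yang} and Shchukin and van Loock \cite{svl} proved that a Gaussian state which dominates a multiple of a product state is separable. This excludes rank-one Kraus operators altogether below the threshold \cite{svl}.

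Here we treat the whole entanglement-breaking region, for any number of modes. We determine exactly which Gaussian channels have a unique rank-one decomposition, which have a countable one, and how many continuous indices the others need. The theorem of \cite{sigs}, including its exception, is the single-mode threshold case. We also prove a quantitative form of non-countability that persists under added noise.

The paper is organized as follows. Section \ref{pre} relates rank-one Kraus decompositions to product decompositions of a Gaussian state. Section \ref{states} describes all such product decompositions. Section \ref{main} contains the classification of channels, and Sec.~\ref{cost} studies the approach to the threshold. We conclude in Sec.~\ref{con}. One estimate is proved in the Appendix.

\section{Choi-Jamiolkowski state and rank-one Kraus operators\label{pre}}
The quadratures $\hat x=(q_1,p_1,q_2,p_2,\dots)$ obey $[\hat x_j,\hat x_l]=2i\Omega_{jl}$. A covariance matrix is a real symmetric $V$ with $V+i\Omega\geq0$. The centered Gaussian state $\rho_V$ has characteristic function $\Tr\rho_Ve^{i\xi\cdot\hat x}=e^{-\xi^TV\xi/2}$, so the vacuum has $V=I$. The operator $D(z)$ displaces $\hat x$ by $z$, and $\ket z=D(z)\ket0$. We use three standard facts; see, e.g., \cite{smd,ww}.

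(G1) Every covariance matrix dominates a pure one, and a pure one dominates no other. An $n$-mode $\gamma$ is pure if and only if $\gamma=SS^T$ with $S$ symplectic, or equivalently $\rank(\gamma+i\Omega)=n$.

(G2) If $V\geq\gamma$, then $\rho_V=\E\,D(z)\rho_\gamma D(z)^\dagger$, where $z$ has the normal law $\Nor(0,V-\gamma)$.

(G3) The block $\gamma^{(j)}$ of mode $j$ has trace at least $2$. Equality forces $\gamma^{(j)}=I$, with no correlations to the other modes. For the covariance matrix of any finite-energy unit vector $\Psi$,
\begin{align}
\Tr\gamma^{(j)}-2=4\|(a_j-\langle a_j\rangle)\Psi\|^2,
\end{align}
so equality means that mode $j$ is in a coherent state.

A Gaussian channel $\Phi$ from $n$ to $m$ modes acts as $V\mapsto X^TVX+Y$, with $X$ a real $2n\times2m$ matrix. We omit a fixed output displacement and write $\Delta=X^T\Omega X$. By Theorem 2 of \cite{holevo08}, $\Phi$ is entanglement breaking if and only if the set of real symmetric matrices
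\begin{align}
\Sp(\Phi)=\{Y_1:\ Y_1+i\Omega\geq0,\ \ Y-Y_1+i\Delta\geq0\}
\label{split}
\end{align}
is nonempty. We call its elements \emph{splittings}: $Y_1$ is the noise of preparation and $Y_2=Y-Y_1$ that of measurement. The channel is \emph{above threshold} if $\Sp(\Phi)$ has an interior point, or equivalently if $(X,Y-\epsilon I)$ has a splitting for some $\epsilon>0$. Otherwise it is \emph{at threshold}.

Following \cite{holevo08}, a \emph{rank-one Kraus decomposition} is a measurable family $T_\lambda=\ket{b_\lambda}\bra{a_\lambda}$ with a $\sigma$-finite measure $\nu$ such that
\begin{align}
\Phi(\proj\psi)=\int d\nu(\lambda)\,|\braket{a_\lambda}{\psi}|^2\,\proj{b_\lambda}
\label{kraus}
\end{align}
for all finite superpositions $\psi$ of Fock states. The $b_\lambda$ are unit vectors. The $\bra{a_\lambda}$ are linear functionals, which may be unbounded, as position eigenbras are. The decomposition is \emph{countable} if $\nu$ is a counting measure. In that case Eq.~\eqref{kraus} makes each $T_\lambda$ bounded, and we have an ordinary operator sum.

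A \emph{product decomposition} of a bipartite state is a Borel probability measure on pure product states whose average is that state. Every separable state has one \cite{hsw}.

The two notions are linked as in \cite{hsw,sigs}. Fix $r>0$ and send half of $n$ two-mode squeezed vacua through $\Phi$. The resulting state $\sigma$ of the output $B$ and the reference $R$ has covariance matrix
\begin{align}
V(r)=\begin{pmatrix}cX^TX+Y&sX^T\Sigma\\ s\Sigma X&cI\end{pmatrix},
\label{choi}
\end{align}
where $c=\cosh2r$, $s=\sinh2r$, and $\Sigma=\sigma_3^{\oplus n}$. With $j$ running over Fock labels, put
\begin{align}
\ket{\phi_\lambda}={\rm sech}^nr\sum_j(\tanh r)^{|j|}\braket{a_\lambda}{j}\,\ket j.
\label{phi}
\end{align}
By polarization, Eq.~\eqref{kraus} is equivalent to
\begin{align}
\sigma=\int d\nu(\lambda)\,\proj{b_\lambda}\otimes\proj{\phi_\lambda}.
\end{align}
Normalizing $\phi_\lambda$ gives a product decomposition of $\sigma$ with measure $\|\phi_\lambda\|^2d\nu$. Every product decomposition arises in this way, because Eq.~\eqref{phi} can be solved for $\bra{a_\lambda}$. Countable Kraus decompositions correspond to purely atomic measures.

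We identify Kraus decompositions that give the same product decomposition. This disregards labels, scalar factors absorbed in $\nu$, and the merging of proportional operators. The identification does not depend on $r$, since a change of $r$ reweights the measure by a positive function of the ray of $T_\lambda$. No limit $r\to\infty$ will be needed.

\section{Product decompositions of separable Gaussian states\label{states}}
Let $V$ be any covariance matrix of two parties $B$ and $R$. A matrix is \emph{local} if it is block diagonal with respect to the parties. A \emph{local frame} is a choice of modes obtained by a local symplectic transformation. Werner and Wolf \cite{ww} showed that $\rho_V$ is separable if and only if
\begin{align}
\W(V)=\{\gamma\text{ a local covariance matrix}:\ \gamma\leq V\}
\end{align}
is nonempty. Call $V$ \emph{strictly separable} if $V>\gamma$ for some $\gamma\in\W(V)$. Then $\gamma$ can be taken pure, and $\W(V)$ contains an open set of local symmetric matrices, around $\gamma+\delta I$ for small $\delta>0$. A party is allowed to have no modes, and the empty system counts as strictly separable.

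A set $F$ of modes in a local frame is \emph{frozen} if every $\gamma\in\W(V)$ has the form $I_F\oplus\gamma'$. We locate frozen modes with a second-moment witness of the kind used in \cite{hyllus}.

\begin{lemma}\label{witness}
Let $V$ be separable but not strictly separable. There is a local frame with $N:=V-I\geq0$, and a nonzero real $Z\geq0$ with $NZ=0$, such that the diagonal blocks of $Z$ satisfy
\begin{align}
Z_B\oplus Z_R=\bigoplus_j\zeta_jI_2 .
\label{zloc}
\end{align}
The modes with $\zeta_j>0$ form a nonempty frozen set.
\end{lemma}

\noindent{\bf Proof.}
By (G1), $\W(V)$ has a pure element. Choose a local frame in which it is $I$. The separable covariance matrices form a convex set. The matrix $V$ is on its boundary, since otherwise $V-\epsilon I$ would be separable for some $\epsilon>0$. Hence there is a symmetric $Z\neq0$ with $\Tr ZV\leq\Tr Z\tilde V$ for all separable $\tilde V$. Adding a positive matrix preserves separability, so $Z\geq0$. Taking $\tilde V=I$ gives $\Tr ZN\leq0$. Therefore $NZ=0$ and $\Tr ZV=\Tr Z$.

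If $H$ is local, symmetric, and anticommutes with $\Omega$, then $e^{tH}$ is a pure local covariance matrix. So $\Tr Ze^{tH}$ is minimal at $t=0$, and $\Tr ZH=0$. Taking for $H$ the part of $Z_B\oplus Z_R$ that anticommutes with $\Omega$ shows that this part vanishes. Thus $Z_B$ and $Z_R$ commute with $\Omega$. Local passive transformations bring them to the form \eqref{zloc} and leave $I$ unchanged. Some $\zeta_j$ is positive because $\Tr Z>0$.

For any $\gamma\in\W(V)$,
\begin{align}
\Tr Z=\Tr ZV\geq\Tr Z\gamma=\sum_j\zeta_j\Tr\gamma^{(j)}\geq\Tr Z.
\end{align}
By (G3), the modes with $\zeta_j>0$ are frozen. \hfill$\square$\\

We now condition on the frozen modes and look for a witness on the remaining ones, in the manner of facial reduction in convex programming \cite{bw}.

\begin{theorem}\label{structure}
Let $\rho_V$ be separable. In a suitable local frame the modes split into sets $F$ and $G$, with respect to which
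\begin{align}
V=\begin{pmatrix}I+C&CL^T\\ LC&V'+LCL^T\end{pmatrix},
\label{normal}
\end{align}
where $C\geq0$, $V'$ is strictly separable, and $\W(V)=I_F\oplus\W(V')$. Moreover:

{\rm(i)} The product decompositions of $\rho_V$ are exactly the laws of the random states
\begin{align}
\proj z_F\otimes D(Lz)\,\omega\,D(Lz)^\dagger,
\label{all}
\end{align}
where $z\sim\Nor(0,C)$ and $\omega$ is a random pure product state on $G$ with $\E[\omega|z]=\rho_{V'}$.

{\rm(ii)} The product decomposition is unique if and only if $\W(V)$ has a single element.

{\rm(iii)} There is a product decomposition indexed by $\mathbb R^{\rank C}\times\mathbb N$. If $C\neq0$, no product decomposition has an atom.
\end{theorem}

\noindent{\bf Proof of the normal form.}
Over all local frames, choose a frozen set $F$ of largest size, possibly empty. Let $G$ be its complement and $C=V_F-I$. For $I\oplus\gamma'\in\W(V)$ the matrix $V-I\oplus\gamma'$ is positive. Hence $C\geq0$, and the off-diagonal block has range in $\ran C$ and can be written $CL^T$. Equation \eqref{normal} then defines $V'$.

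For every $\gamma'$ the matrix $V-I\oplus\gamma'$ is congruent to $C\oplus(V'-\gamma')$. Thus $\W(V)=I_F\oplus\W(V')$. If $V'$ were not strictly separable, Lemma~\ref{witness} would give, in some local frame of $G$, a nonempty set $F'$ frozen for $V'$. Then $F\cup F'$ would be frozen for $V$, contrary to the choice of $F$. \hfill$\square$\\

\noindent{\bf Proof of (i).}
Let $\Psi$ be a random pure product state with average $\rho_V$. It has finite energy almost surely, and its covariance matrix $\gamma_\Psi$ is local. As in \cite{ww}, $V$ is the sum of $\E\gamma_\Psi$ and the covariance of the mean vector of $\Psi$. So $\E\gamma_\Psi\in\W(V)$, and $\E\Tr\gamma_\Psi^{(j)}=2$ for $j\in F$. By (G3), $\Psi$ is almost surely coherent on $F$. It therefore has the form \eqref{all} for some random pair $(z,\omega)$.

It remains to find which laws of $(z,\omega)$ give the average $\rho_V$. At $(\xi,\eta)$ the state \eqref{all} has characteristic function $e^{-|\xi|^2/2}e^{i\xi'\cdot z}\chi_\omega(\eta)$, where $\xi'=\xi+L^T\eta$. The quadratic form of \eqref{normal} is $|\xi|^2+\xi'^TC\xi'+\eta^TV'\eta$. The condition is thus
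\begin{align}
\E\big[e^{i\xi'\cdot z}\chi_\omega(\eta)\big]=e^{-\xi'^TC\xi'/2}\,e^{-\eta^TV'\eta/2}
\end{align}
for all $\xi'$ and $\eta$. A finite complex measure is determined by its Fourier transform. So this holds if and only if $z\sim\Nor(0,C)$ and, for each $\eta$, $\E[\chi_\omega(\eta)|z]=e^{-\eta^TV'\eta/2}$ almost surely. By continuity a countable dense set of $\eta$ suffices, and the last condition is $\E[\omega|z]=\rho_{V'}$ almost surely. \hfill$\square$\\

\noindent{\bf Proof of (ii).}
If $G$ is empty, then $\W(V)=\{I\}$ and (i) leaves a single decomposition. Otherwise take a pure local $\gamma'<V'$. Squeezing one of its modes slightly gives a continuum of pure elements of $\W(V)$. By (G2), each yields a different product decomposition. \hfill$\square$\\

\noindent{\bf Proof of (iii).}
We first decompose $\rho_{V'}$ countably, using dyadic cubes as is done for classical distributions in \cite{li}. Take a pure local $\gamma'<V'$. The displacement in (G2) then has a continuous density $g$. Let $g_l$ equal, on each dyadic cube of side $2^{-l}$, the infimum of $g$ over that cube. Since $g_l$ increases to $g$,
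\begin{align}
g=g_0+\sum_{l\geq0}(g_{l+1}-g_l)
\end{align}
is a countable nonnegative combination of indicator functions of cubes. Each cube is the product of a cube for $B$ and a cube for $R$. It therefore contributes to $\rho_{V'}$ a tensor product of two positive trace-class operators. Their spectral decompositions give a countable product decomposition of $\rho_{V'}$.

Draw $\omega$ from this decomposition, independently of $z$, in \eqref{all}. This proves the first claim. If $C\neq0$, the law of $z$ has no atom. The second claim follows because the state \eqref{all} determines $z$. \hfill$\blacksquare$

\section{Uniqueness and countability of Kraus decompositions\label{main}}
For an entanglement-breaking Gaussian channel define
\begin{align}
U&=\{u\in\mathbb R^{2m}:\ Y_1u=Y_1'u\ \ \forall\,Y_1,Y_1'\in\Sp(\Phi)\},\nonumber\\
d&=\dim XU.
\end{align}
The space $U$ consists of the output quadratures on which all splittings agree. The number $d$ counts the independent input quadratures that feed them.

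\begin{theorem}\label{class}
Let $\Phi$ be an entanglement-breaking Gaussian channel from $n$ to $m$ modes.

{\rm(a)} Its rank-one Kraus decomposition is unique if and only if $\Sp(\Phi)$ has a single element and
\begin{align}
2\rank X-\rank\Delta=2n.
\label{nodiscard}
\end{align}

{\rm(b)} It has a countable rank-one Kraus decomposition if and only if $d=0$.

{\rm(c)} It has a rank-one Kraus decomposition indexed by $\mathbb R^d\times\mathbb N$. Conversely, in a suitable output frame $U$ is the phase space of a set of modes, and in every rank-one decomposition almost all $b_\lambda$ with $T_\lambda\neq0$ are coherent on these modes. For a thermal input of positive temperature their amplitudes have a normal law of rank $d$.
\end{theorem}

Equation \eqref{nodiscard} says that \emph{no input mode is discarded}. Indeed, the channel ignores a mode exactly when that mode lies in the symplectic complement of $\ran X$. This complement has dimension $2n-\rank X$, and it meets $\ran X$ in dimension $\rank X-\rank\Delta$. It contains no canonical pair exactly when the two numbers agree.

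The following lemma translates between $\W(V(r))$ and $\Sp(\Phi)$. A superscript $+$ denotes the pseudoinverse.

\begin{lemma}\label{dict}
For $Y_1\in\Sp(\Phi)$ put $P=cX^TX+Y_2$ and $\Gamma(Y_1)=cI-s^2\Sigma XP^+X^T\Sigma$. Then $\Gamma(Y_1)$ is a covariance matrix, and it is pure if and only if
\begin{align}
\rank P-\rank(Y_2+i\Delta)=n.
\label{pure}
\end{align}
The set $\W(V(r))$ consists of all $Y_1\oplus\gamma_R$ with $Y_1\in\Sp(\Phi)$ and $\gamma_R$ a covariance matrix satisfying $\gamma_R\leq\Gamma(Y_1)$.
\end{lemma}

\noindent{\bf Proof.}
For any covariance matrix $Y_1$ consider
\begin{align}
M=\begin{pmatrix}cX^TX+Y_2&sX^T\Sigma\\ s\Sigma X&cI+i\Omega\end{pmatrix}.
\end{align}
We have $(cI+i\Omega)^{-1}=(cI-i\Omega)/s^2>0$ and $\Sigma\Omega\Sigma=-\Omega$. The Schur complement of the lower block is therefore $Y_2-i\Delta$, the complex conjugate of $Y_2+i\Delta$. So $M\geq0$ if and only if $Y_1\in\Sp(\Phi)$.

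If $\gamma=Y_1\oplus\gamma_R\in\W(V(r))$, then $M$ is the sum of $V(r)-\gamma$ and $0\oplus(\gamma_R+i\Omega)$, and so $Y_1\in\Sp(\Phi)$.

Conversely, let $Y_1\in\Sp(\Phi)$. Then $Y_2\geq0$, so $\ran X^T\subseteq\ran P$ and we may take Schur complements of the upper block. For $M$ this gives $\Gamma(Y_1)+i\Omega\geq0$. For $V(r)-Y_1\oplus\gamma_R$ it gives $\Gamma(Y_1)-\gamma_R$, which proves the description of $\W(V(r))$. Finally, computing $\rank M$ in both ways,
\begin{align}
2n+\rank(Y_2+i\Delta)=\rank P+\rank(\Gamma(Y_1)+i\Omega).
\end{align}
With (G1) this gives Eq.~\eqref{pure}. \hfill$\square$\\

\noindent{\bf Proof of the uniqueness criterion (a).}
By Theorem~\ref{structure}(ii), Lemma~\ref{dict}, and (G1), the decomposition is unique if and only if $\Sp(\Phi)=\{Y_1\}$ and $\Gamma(Y_1)$ is pure.

Suppose that $\Sp(\Phi)=\{Y_1\}$. From $Y_2+i\Delta\geq0$ we get $\ker Y_2\subseteq\ker\Delta$. A real congruence thus brings the pair to the form
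\begin{align}
Y_2=I_l\oplus0,\qquad\Delta=\Big(\bigoplus_j\delta_j\Omega_1\Big)\oplus0,
\end{align}
where $\Omega_1$ is the single-mode form, $0<\delta_j\leq1$, and $\rank\Delta\leq l$. Replacing $Y_2$ by $(\bigoplus_j\delta_jI_2)\oplus0$ and adding the difference to $Y_1$ gives a splitting. So the difference is zero, which means $l=\rank\Delta$ and $\delta_j=1$ for all $j$.

It follows that $\rank(Y_2+i\Delta)=\frac12\rank\Delta$. Also $\ker Y_2=\ker\Delta\supseteq\ker X$, so $\rank P=\rank X$. Equation \eqref{pure} is therefore Eq.~\eqref{nodiscard}. \hfill$\square$\\

\noindent{\bf Proof of the countability criteria (b) and (c).}
Apply Theorem~\ref{structure} to $V=V(r)$ and work in its frame. On the output this is a Gaussian unitary, which leaves $XU$ unchanged. Write $F_B$ and $G_B$ for the output modes in $F$ and $G$. By Lemma~\ref{dict}, $\Sp(\Phi)$ is the set of $B$ blocks of $I_F\oplus\W(V')$. Its elements are $I_{F_B}\oplus\gamma_B'$, where $\gamma_B'$ ranges over a set with nonempty interior. Hence $U$ is the phase space of $F_B$. By Theorem~\ref{structure}(i) and (iii), it now suffices to prove
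\begin{align}
\rank C=\rank C_B=\rank C_R=d,
\label{ranks}
\end{align}
where $C_B$ and $C_R$ are the diagonal blocks of $C$.

Take a pure local $\gamma'<V'$, and set $\gamma=I_F\oplus\gamma'$ and $N=V-\gamma$. By Eq.~\eqref{normal},
\begin{align}
\ran N=\ran C\oplus\mathbb R^{2|G|}.
\label{ranN}
\end{align}
If $v\in\ran N$ is supported on one party, then $\gamma+\delta vv^T\in\W(V)$ for small $\delta>0$. Since $F$ is frozen, \emph{such a vector $v$ has no component in $F$}.

In particular, no nonzero vector of $\ran C$ is supported on one party. The projections of $\ran C$ to $B$ and to $R$ are thus injective, which gives the first two equalities in \eqref{ranks}.

For the last one, let $Y_1$ be the $B$ block of $\gamma$. Then $C_B$ is the restriction of the form $cX^TX+Y_2$ to $U$, so $\ker C_B\subseteq U\cap\ker X$. If $u\in U\cap\ker X$, then $N(u,0)=(Y_2u,0)$ is supported on one party. It has no component in $F$, so $u^TY_2u=0$ and $u\in\ker C_B$. Hence $\rank C_B=\dim U-\dim(U\cap\ker X)=d$. \hfill$\blacksquare$\\

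\noindent{\bf Remark.}
The proof shows that $U=0$ exactly when $\Phi$ is above threshold. Every such channel has a countable decomposition. At threshold, $d=0$ means $C=0$, so that the modes spanning $U$ leave the channel in a fixed pure state. Hence \emph{every Gaussian channel at threshold lacks a countable rank-one decomposition, unless some output mode is in a fixed pure state}. \hfill$\blacksquare$\\

\begin{table}
\caption{Rank-one Kraus decompositions of some entanglement-breaking Gaussian channels. The first three rows are the single-mode threshold channels, in the notation of \cite{sigs}, with $\kappa>0$.}
\begin{tabular}{cccc}
\hline
Channel&$d$&Unique&Countable\\
\hline\hline
${\cal C}_1,{\cal C}_2,{\cal B}_2,{\cal D}$ with $Y=(1+\kappa^2)I$&2&yes&no\\
${\cal A}_2(1)$&1&yes&no\\
${\cal A}_1(1)$&0&no&yes\\
${\cal M}_X$ with $X$ balanced&$2n$&yes&no\\
any channel above threshold&0&no&yes\\
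\hline
\end{tabular}
\label{tab}
\end{table}

Table~\ref{tab} collects the following examples.

\emph{Heterodyne channels}: Let ${\cal M}_X$ measure the input in the coherent state basis and prepare $\ket{X^Tz}$ on outcome $z$, so that $Y=I+X^TX$. Call $X$ \emph{balanced} if $XX^T$ is invertible and commutes with $\Omega$. In that case the nonzero eigenvalues of $i\Delta$ are those of $i\Omega XX^T$, and $\|\Delta\|_1=\Tr X^TX$. Any splitting has $Y_2\geq\pm i\Delta$, hence $\Tr Y_2\geq\|\Delta\|_1$ and $\Tr Y_1\leq2m$. By (G3), $Y_1=I$. Equation \eqref{nodiscard} holds, so the operators $\ket{X^Tz}\bra z$ form the only rank-one decomposition, and $d=2n$. The choices $X=\kappa I$ and $X=\kappa\sigma_3$ give the first row of the table.

\emph{Singular channels}: For ${\cal A}_2(1)$ and ${\cal A}_1(1)$ we have $Y=I$, and so $\Sp(\Phi)=\{I\}$. The former has $X={\rm diag}(1,0)$ and satisfies Eq.~\eqref{nodiscard}. The latter has $X=0$ and violates it. This accounts for the exception in \cite{sigs}.

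\emph{A threshold not detected by partial transposition}: Let $n=m=2$, and let $X$ fix $q_1$ and permute $p_1,q_2,p_2$ cyclically. This $X$ is balanced, so ${\cal M}_X$ has a unique decomposition. Here $Y=2I$ and $\Delta$ anticommutes with $\Omega$, whence $Y+i\Omega\pm i\Delta\geq(2-\sqrt2)I$. By the Schur complement used in Lemma~\ref{dict}, neither $\sigma$ nor its partial transpose has a normal mode in the vacuum. The beam splitter argument of \cite{sigs} is therefore unavailable for this channel.

\emph{Unequal gains}: Let $X={\rm diag}(\kappa_1,\kappa_2)$ with distinct positive gains. For ${\cal M}_X$ we have $\det Y>(1+\kappa_1\kappa_2)^2$, so $Y_1=Y/(1+\kappa_1\kappa_2)$ satisfies both inequalities in \eqref{split} strictly. This channel has a countable rank-one decomposition, although it is defined by an ideal continuous measurement and a pure preparation.

\section{Kraus decompositions near the entanglement-breaking threshold\label{cost}}
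Let $\Phi$ have $d\geq1$, and let $\Phi_\epsilon$ be the channel $(X,Y+\epsilon I)$ with $\epsilon>0$. It is above threshold, so it has countable rank-one decompositions $\{T_j\}$. Their weights on the thermal input $\tau=\rho_{cI}$ are $p_j=\Tr T_j\tau T_j^\dagger$. These are also the weights of the corresponding product decomposition. Let $K(\epsilon)$ be the infimum of the Shannon entropy of $\{p_j\}$ over all such decompositions. Entropies are in bits.

\begin{theorem}\label{entropy}
There is an integer $k$ with $1\leq k\leq d$ such that, as $\epsilon\to0$, all weights of all countable rank-one decompositions of $\Phi_\epsilon$ are $O(\epsilon^{k/2})$, and
\begin{align}
\frac k2\log_2\frac1\epsilon-O(1)\leq K(\epsilon)\leq\frac d2\log_2\frac1\epsilon+O(1).
\label{K}
\end{align}
The constants depend only on $\Phi$ and $r$. For ${\cal M}_X$ with $X$ balanced one can take $k=\max_\pm\rank(X\Omega\pm\Omega X)$. For the single-mode channels of Table~\ref{tab} with $d\geq1$ one has $k=d$.
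\end{theorem}

The lower bound rests on the next lemma, which is proved in the Appendix. Write $\Omega_\pm=\Omega_B\oplus(\pm\Omega_R)$.

\begin{lemma}\label{weight}
Let $V=I+N$ with $N\geq0$, and put $A=\frac14N(N+2I)^{-1}$. Let $Z\geq0$ be real, with diagonal blocks $Z_B$ and $Z_R$ commuting with $\Omega$. Every atom of a product decomposition of $\rho_V$ has weight
\begin{align}
p\leq e^{\Tr AZ}\det\big(I+Z\Omega_\pm^TA\Omega_\pm\big)^{-1/2}
\label{pbound}
\end{align}
for both choices of sign.
\end{lemma}

\noindent{\bf Proof of the lower bound.}
Choose a local frame with $V(r)=I\oplus V_1$ and with as many vacuum modes as possible. The matrix $V_1$ is separable. It is not strictly separable, since $\sigma$ has no countable product decomposition. Apply Lemma~\ref{witness} to $V_1$, and extend $N$ and $Z$ by zeros. Put
\begin{align}
k=\max_\pm\rank(N\Omega_\pm Z).
\end{align}
If $k=0$, then $N(\Omega_B\oplus0)Z=N(0\oplus\Omega_R)Z=0$. The projections of $\ran Z$ to the two parties are $\ran Z_B$ and $\ran Z_R$. So $N$ would vanish on all modes with $\zeta_j>0$, and these would be further vacuum modes. Hence $k\geq1$.

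In this frame the Choi-Jamiolkowski state of $\Phi_\epsilon$ has covariance matrix $I+N+\epsilon N'$ for a fixed $N'\geq0$. Let $A_\epsilon$ be its matrix $A$. Operator monotonicity gives
\begin{align}
A_0\leq A_\epsilon\leq(N+\epsilon N')/8.
\end{align}
Apply Lemma~\ref{weight} with $tZ$ in place of $Z$. Since $NZ=0$,
\begin{align}
p_j\leq e^{t\epsilon\Tr(N'Z)/8}\det\big(I+tZ\Omega_\pm^TA_0\Omega_\pm\big)^{-1/2}.
\label{pj}
\end{align}
Now $\ker A_0=\ker N$, so for one of the signs $Z\Omega_\pm^TA_0\Omega_\pm$ has $k$ positive eigenvalues. Taking $t=1/\epsilon$ gives $p_j=O(\epsilon^{k/2})$. The entropy is at least $-\log_2\max_jp_j$. \hfill$\square$\\

\noindent{\bf Proof of the upper bound.}
We use the following theorem of Li and El Gamal \cite{li}. Two real random variables with a log-concave joint density and mutual information ${\cal I}$ are conditionally independent given some discrete random variable of entropy at most ${\cal I}+24$.

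Take the pure $\gamma$ and the matrix $N=V(r)-\gamma$ of Eq.~\eqref{ranN}, expressed in the original frame. By (G2), the Choi-Jamiolkowski state $\sigma_\epsilon$ of $\Phi_\epsilon$ is $\rho_\gamma$ displaced by a normal vector $(z_B,z_R)$ of covariance $N+(\epsilon I\oplus0)$. Equations \eqref{ranks} and \eqref{ranN} give
\begin{align}
\rank N&=d+2|G|,\nonumber\\
\rank N_B&=d+2|G_B|,\quad\rank N_R=d+2|G_R|.
\end{align}
The Schur complement $N_{B|R}$ thus has rank $2|G_B|$, and the mutual information of $z_B$ and $z_R$ is
\begin{align}
{\cal I}=\frac12\log_2\frac{\det(N_B+\epsilon I)}{\det(N_{B|R}+\epsilon I)}=\frac d2\log_2\frac1\epsilon+O(1).
\end{align}

In canonical correlation coordinates, $(z_B,z_R)$ consists of at most $2m$ independent nondegenerate normal pairs, together with independent local variables. Applying \cite{li} to each pair gives a discrete $w$, of entropy at most ${\cal I}+48m$, given which $z_B$ and $z_R$ are independent. Hence
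\begin{align}
\sigma_\epsilon=\sum_wp_w\,\rho_B^w\otimes\rho_R^w.
\label{mixed}
\end{align}
Diagonalizing the factors gives a countable product decomposition. By concavity of the von Neumann entropy, this raises the entropy by at most the sum of the entropies of the two marginals of $\sigma_\epsilon$. That sum stays bounded as $\epsilon\to0$. The upper bound follows, and comparison with the lower bound gives $k\leq d$. \hfill$\square$\\

\noindent{\bf Proof of the values of $k$.}
For ${\cal M}_X$ with $X$ balanced, define
\begin{align}
J=\begin{pmatrix}\sqrt{c+1}\,X^T\\ \sqrt{c-1}\,\Sigma\end{pmatrix},\qquad
E=\begin{pmatrix}I\\-\coth r\,\Sigma X\end{pmatrix}.
\end{align}
Then $N=V(r)-I=JJ^T$ and $J^TE=0$. The diagonal blocks of $Z=EE^T$ commute with $\Omega$, so Eq.~\eqref{pj} holds for this $Z$, with $N'=I\oplus0$. Both $J$ and $E$ have full column rank, and
\begin{align}
J^T\Omega_\pm E=\sqrt{c+1}\,(X\Omega\pm\Omega X).
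\end{align}
This gives the stated $k$. It equals $2$ for $X=\kappa I$ and for $X=\kappa\sigma_3$. For ${\cal A}_2(1)$ we have $d=1$, which forces $k=1$. \hfill$\blacksquare$\\

\noindent{\bf Remark.}
For the first row of Table~\ref{tab} the constant is explicit. Here $J^TJ+2I=(c+1)(1+\kappa^2)I$, so for the appropriate sign $E^T\Omega_\pm^TA_0\Omega_\pm E=\kappa^2(1+\kappa^2)^{-1}I_2$. Taking $t=4/\epsilon$ in Eq.~\eqref{pj} gives
\begin{align}
p_j\leq\frac e4\,(1+\kappa^{-2})\,\epsilon
\end{align}
for every $r$ and $\epsilon$. For these channels $K(\epsilon)=\log_2(1/\epsilon)+O(1)$. For the two-mode permutation channel of Sec.~\ref{main}, $X\Omega+\Omega X=X(\Omega+\Delta)$ is invertible, so $K(\epsilon)=2\log_2(1/\epsilon)+O(1)$. \hfill$\blacksquare$\\

\noindent{\bf Remark.}
Any exact measure-and-prepare realization of $\Phi_\epsilon$ with a discrete message gives a decomposition of the form \eqref{mixed}, whatever the ranks of its effects and states. Refining it to rank one costs a bounded amount of entropy. Equation \eqref{K} therefore also holds for the least entropy of the classical message. \hfill$\blacksquare$

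\section{Conclusions\label{con}}
The set of splittings of the noise matrix, introduced to decide whether a Gaussian channel is entanglement breaking, also governs its non-Gaussian rank-one decompositions. The decomposition is unique exactly when the splitting is unique and no input mode is discarded. A countable decomposition exists exactly when the quadratures on which all splittings agree carry no signal. In general the number of continuous indices is $d$. These statements rest on a normal form for separable Gaussian states, in which some modes are coherent in every product decomposition and the others admit a countable one.

Non-countability disappears under any added noise $\epsilon I$, but the entropy of an exact discrete realization then grows in proportion to $\log(1/\epsilon)$. We have not determined the coefficient for every multimode channel. For ${\cal M}_X$ with $X=I_2\oplus\sigma_3$, for instance, Theorem~\ref{entropy} gives $k=2$ and $d=4$. Whether the upper bound in Eq.~\eqref{K} is always attained remains open.

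\appendix

\section{Weight of a product state in a Gaussian state}
Here we prove Lemma~\ref{weight}. The starting point is the comparison of a factorized Bargmann function with a Gaussian Husimi function, which was used in \cite{yang} to deduce separability. We average this comparison against $Z$ to bound the weight.

Write $\rho=\rho_V$. Its Husimi function is
\begin{align}
Q(z)=\bra z\rho\ket z&=Q(0)\,e^{-z^T(V+I)^{-1}z/2}\nonumber\\
&=Q(0)\,e^{-|z|^2/4+z^TAz}.
\end{align}
The function $e^{(|z|^2+|z'|^2)/8}\bra z\rho\ket{z'}$ is antiholomorphic in the complex amplitudes of $z$ and holomorphic in those of $z'$. It is therefore obtained from its diagonal by polarizing $z^TAz$. In the ratio below, the holomorphic and antiholomorphic parts of this form cancel, and its Hermitian part $(A+\Omega^TA\Omega)/2$ remains:
\begin{align}
\frac{|\bra z\rho\ket{z'}|^2}{Q(z)Q(z')}=e^{-w^T(A+\Omega^TA\Omega)w/2},\quad w=z-z'.
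\end{align}
Since $A\geq0$, the unit vectors $\theta(z)=\rho^{1/2}\ket z/\sqrt{Q(z)}$ satisfy
\begin{align}
|\braket{\theta(z)}{\theta(z')}|\leq e^{-w^T\Omega^TA\Omega w/4}.
\label{overlap}
\end{align}

Let the unit product vector $\Psi$ have weight $p>0$. Then $p\proj\Psi\leq\rho$, so $\sqrt p\,\Psi=\rho^{1/2}h$ for some $h$ with $\|h\|\leq1$. Define
\begin{align}
f(z)=\frac{p\,|\braket z\Psi|^2}{Q(z)}=|\braket{\theta(z)}h|^2\leq1.
\end{align}
Fix $y$ with $f(y)>0$, and let $x$ and $x'$ be independent with law $\Nor(0,Z)$. Choose phases $\varphi(x)$ so that $e^{i\varphi(x)}\theta(y+x)$ has nonnegative inner product with $h$. The Cauchy-Schwarz inequality and Eq.~\eqref{overlap} give
\begin{align}
\big(\E\sqrt{f(y+x)}\big)^2&\leq\big\|\E\,e^{i\varphi(x)}\theta(y+x)\big\|^2\nonumber\\
&\leq\E\,|\braket{\theta(y+x)}{\theta(y+x')}|\nonumber\\
&\leq\det(I+Z\Omega^TA\Omega)^{-1/2}.
\label{up}
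\end{align}
The last step is a Gaussian integral over $x-x'\sim\Nor(0,2Z)$.

For a bound in the other direction, write $\braket\Psi z=e^{-|z|^2/8}\psi_B(z_B)\psi_R(z_R)$, where $\psi_B$ and $\psi_R$ are entire in the complex amplitudes. Up to an additive constant,
\begin{align}
\ln f(z)=\ln|\psi_B(z_B)|^2+\ln|\psi_R(z_R)|^2-z^TAz.
\end{align}
Since $Z_B$ commutes with $\Omega$, the law of $x_B$ is invariant under a common phase rotation of its amplitudes. The function $\ln|\psi_B|$ is subharmonic on complex lines and is bounded above by a quadratic. Averaging first over the phase gives
\begin{align}
\E\ln|\psi_B(y_B+x_B)|\geq\ln|\psi_B(y_B)|.
\end{align}
The same holds for $R$. Only the marginals of $x$ enter here, because $\Psi$ is a product. Thus $\E\ln f(y+x)\geq\ln f(y)-\Tr AZ$, and Jensen's inequality yields
\begin{align}
\big(\E\sqrt{f(y+x)}\big)^2\geq f(y)\,e^{-\Tr AZ}.
\label{down}
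\end{align}

Equations \eqref{up} and \eqref{down} bound $f(y)$, for every $y$, by the right-hand side of \eqref{pbound} with $\Omega_+$. By completeness of the coherent states, the average of $f$ over the normalized Husimi distribution is $p$. This proves the inequality for $\Omega_+$.

Finally, transposing $R$ in the Fock basis turns the given decomposition into a product decomposition, with the same weights, of the Gaussian state with covariance matrix $I+\Lambda N\Lambda$, where $\Lambda=I\oplus\Sigma$. Apply the inequality just proved to this state, with $\Lambda Z\Lambda$ in place of $Z$. Since $\Lambda\Omega\Lambda=\Omega_-$, this is the inequality for $\Omega_-$. \hfill$\blacksquare$

\end{document}
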